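\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Hw}{\mathcal H^{\circ}}
\newcommand{\Hb}{\mathcal H^{\bullet}}
\newcommand{\exc}{X^{\mathrm{exc}}}

\title{\textsc{Percolation boundaries in the UIPT\\ from a single random walk}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and Kortchemski showed that the boundary of a large finite site-percolation hull in the Uniform Infinite Planar Triangulation converges, after rescaling, to a circle, to the $3/2$-stable looptree or to the Brownian tree, depending on the regime. We give a short proof which reads the boundary off one random walk and uses no limit theorem for trees or looptrees. The same walk yields an exact formula for the law of the critical perimeter, and hence the exponent $4/3$. Two multiplicative constants of the original statements are corrected.
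\end{abstract}

\section{Introduction}

We give new proofs of the results of Curien \& Kortchemski \cite{CK15} on the boundary of percolation clusters in the Uniform Infinite Planar Triangulation (UIPT). Their main result is Theorem~\ref{thm:scaling} below. Our method is to walk once around the boundary and write down the length of each cycle when it is first met. These lengths turn out to be the steps of a conditioned random walk, and distances are explicit functions of that walk.

\paragraph{The UIPT.}
All triangulations are planar and rooted, and may have loops and multiple edges. Let $T_N$ be uniform on the set $\mathbb T_N$ of triangulations of the sphere with $N$ vertices. As $N\to\infty$, the ball of any fixed radius around the root of $T_N$ converges in law to that of an infinite, locally finite, one-ended triangulation $T_\infty$. This is the UIPT of Angel \& Schramm \cite{AS03}; see \cite{Ste18,CLG19} for the version with loops.

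\paragraph{Percolation.}
Each vertex is independently white with probability $a\in(0,1)$ and black otherwise. Let $\mathcal N$ be the event that the root edge goes from a white vertex to a black one. On $\mathcal N$, the white cluster of the origin, with all the edges between its vertices, has one face containing the root edge. Removing this \emph{external face} from the triangulation leaves the \emph{white hull} $\Hw_a$. The boundary $\partial\Hw_a$ is the graph of the vertices and edges incident to the external face, and the perimeter $\#\partial\Hw_a$ is the degree of that face. The black hull $\Hb_a$ is defined symmetrically. The critical parameter is $a=1/2$ \cite{Ang03}.

\begin{theorem}[Perimeter exponent]\label{thm:expo}
As $n\to\infty$,
\[
\P\big(\#\partial\Hw_{1/2}=n\,\big|\,\mathcal N\big)\ \sim\ \frac{4\cdot3^{1/6}}{\Gamma(-2/3)^2}\; n^{-4/3}.
\]
\end{theorem}

We deduce this from an exact formula, Proposition~\ref{prop:exact}. Related exponents have been obtained by peeling in \cite{GMS18} and by generating functions in \cite{BCM19,Men22}.

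\paragraph{Stable looptrees.}
Let $X$ be the stable L\'evy process without negative jumps such that $\E[e^{-\theta X_t}]=e^{t\theta^{3/2}}$. Its normalized excursion $\exc$ is the excursion of $X$ above its infimum that straddles time $1$, rescaled to have duration $1$. For a jump time $r$ of $\exc$, let $\Delta_r$ be the size of the jump, and set
\[
x_r(t)=\Big(\inf_{[r,t]}\exc-\exc_{r-}\Big)^+\quad\text{for }t\ge r,\qquad x_r(t)=0\quad\text{for }t<r .
\]
Write $\delta_L(x,y)=\min(|x-y|,L-|x-y|)$ for the distance on a circle of length $L$. The stable looptree $\mathscr L_{3/2}$ of \cite{CK14} is the compact quotient of $[0,1]$ by the pseudo-distance
\begin{equation}\label{eq:loop}
d_{\mathscr L}(s,t)=\sum_r\delta_{\Delta_r}\big(x_r(s),x_r(t)\big).
\end{equation}
This way of writing the definition is taken from \cite{Kha22}. Let $\mathcal C_1$ be the circle of length $1$. Let $\mathcal T_{\mathbf e}$ be the Brownian tree, the quotient of $[0,1]$ by $\mathbf e_s+\mathbf e_t-2\min_{[s,t]}\mathbf e$, where $\mathbf e$ is the normalized Brownian excursion. Finally, let $\partial\Hw_a(n)$ be the boundary of the white hull, with its graph distance, conditioned on $\mathcal N$ and on the hull being finite with perimeter $n$.

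\begin{theorem}[Scaling limits]\label{thm:scaling}
There are constants $C_a>0$ such that, in distribution for the Gromov--Hausdorff topology as $n\to\infty$,
\[
\begin{array}{rll}
(i)& n^{-1}\cdot\partial\Hw_a(n)\longrightarrow C_a\cdot\mathcal C_1&\text{if }1/2<a<1,\\[3pt]
(ii)& n^{-2/3}\cdot\partial\Hw_a(n)\longrightarrow 3^{-1/3}\cdot\mathscr L_{3/2}&\text{if }a=1/2,\\[3pt]
(iii)& n^{-1/2}\cdot\partial\Hw_a(n)\longrightarrow C_a\cdot\mathcal T_{\mathbf e}&\text{if }0<a<1/2.
\end{array}
\]
\end{theorem}

\begin{theorem}[Near-critical constants]\label{thm:near}
We have $C_a\sim\frac2{\sqrt3}(a-\frac12)$ as $a\downarrow\frac12$, and $C_a\sim\frac{3^{3/4}}8(\frac12-a)^{-1/2}$ as $a\uparrow\frac12$.
\end{theorem}

These are Theorems 1.1--1.3 of \cite{CK15}, except for the constant in Theorem~\ref{thm:expo} and the factor $3^{-1/3}$ in $(ii)$. The values printed there are not correct, for reasons given in Section~\ref{sec:comments}.

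\paragraph{Earlier proofs.}
The proof of Theorem~\ref{thm:scaling} in \cite{CK15} cuts out the triangles crossed by the interface and enumerates asymptotically the hull on the other side. It then codes the white hull by a two-type Galton--Watson tree, and passes to a one-type tree by the bijection of \cite{JS15}. It ends by invoking condensation theorems \cite{JS11,Kor15}, the convergence of stable trees and looptrees \cite{Duq03,CK14}, and the Brownian limit of looptrees \cite{CHK15}. A similar route is followed for Boltzmann maps in \cite{Ric18,KR20}. Our proof of Theorem~\ref{thm:scaling} needs none of these steps. It rests on the enumeration of triangulated polygons, on the two facts about random walks stated in Section~\ref{sec:facts}, and on one classical fact about stable processes used in the appendix.

Several ideas are borrowed. The splitting of the hull at its pinch points, the step distribution and its exponential tilting come from \cite{CK15}. Our walk is the \L ukasiewicz path of the one-type tree used there. Marzouk \cite{Mar22} and Khanfir \cite{Kha22} study looptrees directly through such paths, and their invariance principles, with that of \cite{CK14}, are the closest precedents for our proof of $(ii)$. The proof of $(i)$ is a one-big-jump argument (compare \cite{AL11}) with a truncation of Fuk--Nagaev type. The proof of $(iii)$ adapts the ladder argument of Marckert \& Mokkadem \cite{MM03}. We have not seen Proposition~\ref{prop:exact} elsewhere.

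\paragraph{Plan.}
Section~\ref{sec:decomp} codes the hull by a walk and finds its law. Section~\ref{sec:scaling} proves Theorems~\ref{thm:scaling} and~\ref{thm:near}. Section~\ref{sec:perimeter}, which is not needed for them, proves Theorem~\ref{thm:expo}. Section~\ref{sec:comments} discusses the constants.

\section{Decomposition of the hull}\label{sec:decomp}

\subsection{The word of a boundary}

A \emph{triangulation with boundary} $h$ is a finite planar map whose faces are triangles, except for an external face with a marked root corner. We write $|h|$ for its number of vertices and $e(h)$ for the number of those on the boundary. It is a \emph{triangulation of the $k$-gon} if its boundary is a simple cycle of length $k$. A single edge counts as a triangulation of the $2$-gon. A finite hull is a triangulation with boundary, rooted at the corner which contains the root edge.

Let $h$ have perimeter $n$, and let $v_0,v_1,\dots,v_n=v_0$ be the vertices met along the contour of the external face, starting from the root corner. If a vertex is met at two corners, an arc joining these corners through the external face splits $h$ into two parts that share only this vertex. Iterating, we see that $h$ consists of triangulated polygons glued at vertices in a tree-like way. We call their boundaries the \emph{cycles} of $h$. An edge with the external face on both sides is thus a cycle of length $2$, a convention which does not affect distances. When the contour leaves a cycle, it goes around everything attached at that vertex before resuming the cycle.

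If step $i$ of the contour is the first one along some cycle, we call this cycle ``cycle $i$'' and let $k_i$ be its length. Otherwise we set $k_i=0$, and we also set $k_{n+1}=0$. The sequence $(k_1,\dots,k_{n+1})$ is the \emph{word} of $h$. For example, a triangle with a pendant edge at its second vertex has word $(3,2,0,0,0,0)$. For any sequence of nonnegative integers, put
\[
W_i=\sum_{j=1}^i(k_j-1),\qquad
y_r(i)=\Big(\min_{r\le j\le i}W_j-W_{r-1}\Big)^+\ \text{ for }i\ge r,\qquad y_r(i)=0\ \text{ for }i<r .
\]
Let $\mathcal W_n$ be the set of sequences $(k_1,\dots,k_{n+1})$ with $W_0,\dots,W_n\ge0$ and $W_{n+1}=-1$.

\begin{lemma}\label{lem:word}
Triangulations with boundary of perimeter $n$ are in bijection with words of $\mathcal W_n$ equipped with a triangulation of the $k_i$-gon for each $k_i\ge1$. The number of zeros in the word of $h$ is $e(h)$. For $0\le i,j\le n$, the graph distance $d$ on the boundary satisfies
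\begin{equation}\label{eq:dist}
d(v_i,v_j)=\sum_r\delta_{k_r}\big(y_r(i),y_r(j)\big),\qquad\text{and}\qquad W_i=\sum_r y_r(i).
\end{equation}
\end{lemma}

\begin{proof}
The boundary is rebuilt from a single vertex as follows. At step $i$, attach a cycle of length $k_i$ in the current corner if $k_i\ge1$. Then, in all cases, traverse the next edge of the most recent unfinished cycle. After $i$ steps, $W_i$ edges have been attached but not traversed. So the procedure runs for $n$ steps and leaves no such edge exactly when the word, with its final zero, lies in $\mathcal W_n$. Filling in the cycles gives the bijection. Cycle $i$ brings $k_i-1$ new vertices, so $e(h)=1+n-\#\{i:k_i\ge1\}$, which is the number of zeros.

From step $r$ until cycle $r$ is finished, older cycles are untouched. During that time $W_i-W_{r-1}$ counts the untraversed edges of cycle $r$ plus those of younger cycles. The first number only changes, by $-1$, when the second is zero. The first number is therefore the running minimum $y_r(i)$, and both stay at $0$ once the cycle is finished. This proves the second identity. It also shows that the vertex of cycle $r$ closest to $v_i$ lies $y_r(i)$ steps before the starting vertex of that cycle. Since the gluing is tree-like, $d(v_i,v_j)$ is the sum over all cycles of the distances between the projections of $v_i$ and $v_j$.
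\end{proof}

Since $\delta_L(x,y)\le x+y$, it follows from \eqref{eq:dist} that for every set $A$ of indices
\begin{equation}\label{eq:trunc}
0\le d(v_i,v_j)-\sum_{r\in A}\delta_{k_r}\big(y_r(i),y_r(j)\big)\le Q_A(i)+Q_A(j),\qquad Q_A(i):=W_i-\sum_{r\in A}y_r(i).
\end{equation}

\subsection{Counting triangulated polygons}

Let $w_{j,k}$ be the number of triangulations of the $k$-gon with $j$ inner vertices. Set $\rho=1/(12\sqrt3)$ and $Z_k=\sum_jw_{j,k}\rho^j$. The following formulas are due to Krikun \cite{Kri07}; see \cite[Section 2.1]{CLG19}. We have $\#\mathbb T_N=w_{N-1,1}$ for $N\ge3$, and
\begin{gather}
w_{j,k}\underset{j\to\infty}{\sim}c_k\,j^{-5/2}\rho^{-j},\qquad\frac{c_k}{c_1}=\frac{3^{k-1}k}{2}\binom{2k}{k},\label{eq:asym}\\
\sum_{k\ge1}Z_k\,(z/12)^k=\frac\rho2\Big(\sqrt3\,z+(1-z)^{3/2}-1\Big).\notag
\end{gather}
Define positive numbers $\varphi_a(k)$ by
\[
\Phi_a(z)=\sum_{k\ge0}\varphi_a(k)z^k=2a-1+\sqrt3\,z+(1-z)^{3/2}.
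\]
Then $a\rho=\frac\rho2\varphi_a(0)$ and $Z_k=12^k\frac\rho2\varphi_a(k)$ for $k\ge1$. The letters of a word in $\mathcal W_n$ add up to $n$, so Lemma~\ref{lem:word} gives
\begin{equation}\label{eq:weight}
\sum_{h\text{ with word }(k_1,\dots,k_{n+1})}a^{e(h)}\rho^{|h|}=12^n\prod_{i=1}^{n+1}\frac\rho2\,\varphi_a(k_i).
\end{equation}

\subsection{The law of the hull}

The point of the next proof is that the outside of the hull sees only its perimeter, so it never has to be counted.

\begin{proposition}\label{prop:law}
For $a\in(0,1)$ and $n\ge1$ there is $\kappa_n(a)>0$ such that, for every finite triangulation with boundary $h$ of perimeter $n$,
\[
\P(\mathcal N,\ \Hw_a=h)=\kappa_n(a)\,a^{e(h)}\rho^{|h|}.
\]
\end{proposition}

\begin{proof}
Call \emph{cap} a colored triangulation of the $n$-gon with white boundary, in which every inner edge meeting the boundary joins it to a black inner vertex, and in which one such edge at the root vertex is marked. Color the boundary of $h$ white and the rest of $h$ arbitrarily. Glue a cap into the external face, matching the roots, and root the result at the marked edge. The boundary of $h$ is white and connected, and all the edges leaving it towards the cap end at black vertices. Hence $\mathcal N$ holds and the white hull is $h$. Conversely, if the white hull is $h$, every edge leaving $h$ ends at a black vertex, since otherwise it would belong to the cluster. Cutting along the contour of $h$ then leaves a cap. The two operations are inverse to each other.

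Let $K_n(M)$ be the sum, over caps with $M$ inner vertices, of the probability of their inner colors. For percolation on $T_{M+|h|}$, the event $\{\mathcal N,\Hw_a=h\}$ has probability
\[
a^{e(h)}\cdot\frac{K_n(M)}{\#\mathbb T_M}\cdot\frac{\#\mathbb T_M}{\#\mathbb T_{M+|h|}} .
\]
This event is determined by the colored ball of radius $|h|+1$, so its probability converges to the one in the UIPT as $M\to\infty$. The last ratio tends to $\rho^{|h|}$ by \eqref{eq:asym}. Hence the middle ratio, which does not involve $h$, has a limit $\kappa_n(a)$.

To see that the limit is positive, join the $n$ boundary vertices to one black vertex. Double one of these edges, insert a loop at the black vertex between the two copies, and fill the loop with any triangulation of the $1$-gon. This shows that $K_n(M)\ge(1-a)w_{M-1,1}=(1-a)\#\mathbb T_M$.
\end{proof}

\begin{corollary}\label{cor:walk}
Choose any $\lambda\in(0,1]$, and let $k_1,k_2,\dots$ be i.i.d.\ with law $\nu(k)=\lambda^k\varphi_a(k)/\Phi_a(\lambda)$. The word of $\partial\Hw_a(n)$ has the law of $(k_1,\dots,k_{n+1})$ conditioned on the event $E_n=\{(k_1,\dots,k_{n+1})\in\mathcal W_n\}$.
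\end{corollary}

\begin{proof}
By Proposition~\ref{prop:law} and \eqref{eq:weight}, the probability of a word is proportional to $\prod_i\varphi_a(k_i)$. On $\mathcal W_n$ this is proportional to $\prod_i\nu(k_i)$.
\end{proof}

\section{Scaling limits}\label{sec:scaling}

\subsection{Two facts on random walks}\label{sec:facts}

\begin{itemize}
\item[(W1)] \emph{Cycle lemma} \cite[Section 6.1]{Pit06}. If $n+1$ nonnegative integers have sum $n$, exactly one of their $n+1$ cyclic shifts lies in $\mathcal W_n$. Hence $\P(E_n)=\P(W_{n+1}=-1)/(n+1)$. Moreover, a shift-invariant event has the same probability given $E_n$ as given $W_{n+1}=-1$.
\item[(W2)] \emph{Limit theorems.} Let $\nu$ have mean $1$ and full support. Suppose that $W_n/B_n$ converges in law to the value at time $1$ of either $X$ or standard Brownian motion, and let $p$ be the limiting density. Then $B_n\P(W_n=j)\to p(0)>0$ for each fixed $j$ \cite[Theorem 4.2.1]{IL71}. Given $E_n$, the path $(W_{\lfloor nt\rfloor}/B_n)_{0\le t\le1}$ converges in law, for the Skorokhod topology, to $\exc$ or $\mathbf e$ respectively \cite[Section 4]{Duq03}.
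\end{itemize}

We also use that the Gromov--Hausdorff distance is at most half the distortion of any correspondence.

\subsection{The supercritical case}

\begin{proof}[Proof of Theorem~\ref{thm:scaling} (i)]
Take $\lambda=1$. Then $\nu(k)\sim\mathrm{const}\cdot k^{-5/2}$, and $\nu$ has mean $\mu=1-C_a<1$, where
\begin{equation}\label{eq:Csup}
C_a=\frac{2a-1}{2a-1+\sqrt3}.
\end{equation}
Fix $\varepsilon\in(0,C_a/3)$. Consider the i.i.d.\ letters $k_1,\dots,k_{n+1}$ with indices modulo $n+1$, and let $S$ be the event that their sum is $n$. Call $r$ \emph{good} if $|k_{r+1}+\dots+k_{r+j}-\mu j|\le\varepsilon n$ for all $j\le n$. This event is independent of $k_r$, and its probability $p_n$ tends to $1$ by the law of large numbers.

If $S$ holds and $r$ is good, then $|k_r-C_an|\le\varepsilon n$ and all other letters are at most $2\varepsilon n+1$. So for large $n$ at most one index is good on $S$, and
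\[
\P(S)\ge(n+1)\,p_n\min_{|k-C_an|\le\varepsilon n}\nu(k)\ge\mathrm{const}\cdot n^{-3/2}.
\]
On the other hand, with $\eta=C_a/8$,
\[
\P(S,\text{ no good index})\le(n+1)(1-p_n)\max_{k>\eta n}\nu(k)+\P\big(S,\ \max_ik_i\le\eta n\big).
\]
The first term is $o(n^{-3/2})$. For the second, let $\theta=2\log n/(C_an)$, so that $e^{\theta\eta n}=n^{1/4}$. From $e^x\le1+x+x^2e^x$ for $x\geq 0$ and $\E[k_1^2;k_1\le\eta n]=O(\sqrt n)$ we get $\E[e^{\theta k_1};k_1\le\eta n]\le1+\mu\theta+o(1/n)$. By Markov's inequality, the second term is at most $e^{-\theta n+(n+1)\mu\theta+o(1)}=O(n^{-2})$. By (W1), the word of $\partial\Hw_a(n)$ thus has a good index $r$ with probability tending to $1$.

When $r$ is good, $W$ increases by at most $2\varepsilon n$ over any block of steps avoiding $r$, because $\mu<1$. Now $Q_{\{r\}}(i)=W_i$ for $i<r$, and $Q_{\{r\}}(i)\le(W_i-\min_{[r,i]}W)+W_{r-1}$ for $i\ge r$. Hence $Q_{\{r\}}\le4\varepsilon n$. By \eqref{eq:trunc}, the projection of the boundary onto cycle $r$ has distortion at most $8\varepsilon n$. This cycle has length within $\varepsilon n$ of $C_an$, and $\varepsilon$ is arbitrary.
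\end{proof}

\subsection{The critical case}

For a finite set $A$ of jump times of $\exc$, set $R_A(t)=\exc_t-\sum_{r\in A}x_r(t)$. The following property of the limit process is proved in the appendix.

\begin{lemma}\label{lem:jumps}
Almost surely, $\exc_t=\sum_rx_r(t)$ for all $t\in[0,1]$, and $\inf_A\sup_tR_A(t)=0$.
\end{lemma}

In particular, the terms of \eqref{eq:loop} with $r\notin A$ add up to at most $R_A(s)+R_A(t)$.

\begin{proof}[Proof of Theorem~\ref{thm:scaling} (ii)]
Take $\lambda=1$. The generating function of $\nu$ is
\begin{equation}\label{eq:F}
F(z)=z+(1-z)^{3/2}/\sqrt3 .
\end{equation}
Thus $\nu$ has mean $1$, and $\E[e^{-\theta W_1}]=1+(1+o(1))\,\theta^{3/2}/\sqrt3$ as $\theta\downarrow0$. So (W2) applies with limit $X$ and $B_n=3^{-1/3}n^{2/3}$. By Skorokhod's representation theorem, we may assume that there are increasing homeomorphisms $\psi_n$ of $[0,1]$ such that, with $i_n(t)=\lfloor n\psi_n(t)\rfloor$, almost surely
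\[
f_n(t):=W_{i_n(t)}/B_n\longrightarrow\exc_t\qquad\text{uniformly in }t .
\]
Fix a finite set $A$ of jump times. For large $n$, the function $f_n$ jumps at each $r\in A$, so $r_n=n\psi_n(r)$ is an integer. Moreover $k_{r_n}/B_n\to\Delta_r$, and
\[
y_{r_n}(i_n(t))/B_n=\mathbf 1_{t\ge r}\Big(\inf_{[r,t]}f_n-f_n(r-)\Big)^+\longrightarrow x_r(t)\qquad\text{uniformly in }t .
\]
Apply \eqref{eq:trunc} to the set $\{r_n:r\in A\}$ and divide by $B_n$. The finite sum converges uniformly to the part of \eqref{eq:loop} indexed by $A$, and the remainder $Q$ converges uniformly to $R_A$. Therefore
\[
\limsup_{n\to\infty}\ \sup_{s,t}\big|B_n^{-1}d(v_{i_n(s)},v_{i_n(t)})-d_{\mathscr L}(s,t)\big|\le2\sup_tR_A(t).
\]
By Lemma~\ref{lem:jumps} the left side is $0$. Since $i_n$ is onto $\{0,\dots,n\}$, this shows that $B_n^{-1}\cdot\partial\Hw_{1/2}(n)\to\mathscr L_{3/2}$.
\end{proof}

\subsection{The subcritical case}

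\begin{proof}[Proof of Theorem~\ref{thm:scaling} (iii)]
Let $u\in(0,1)$ solve $3u-u^3=2(1-2a)$, and take $\lambda=1-u^2$. Then $\lambda\Phi_a'(\lambda)=\Phi_a(\lambda)$, so $\nu$ has mean $1$. It has a finite exponential moment, and its variance is
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{\lambda\Phi_a''(\lambda)}{\Phi_a'(\lambda)}=\frac{3(1-u^2)}{2u(2\sqrt3-3u)} .
\end{equation}
So (W2) applies with $B_n=\sigma\sqrt n$, and $\P(E_n)\ge\mathrm{const}\cdot n^{-3/2}$. Events of stretched-exponentially small probability therefore remain negligible given $E_n$. One such event is $\{\max_{r\le n}k_r>n^{1/4}\}$.

\emph{Distances to the root.} Let $D_i=\sum_r\delta_{k_r}(0,y_r(i))$, which is $d(v_0,v_i)$ on $E_n$. For the moment we do not condition. Fix $i$, and extend the reversed walk $W^*_j=W_i-W_{i-j}$ to an infinite walk distributed as $W$. Then $y_r(i)=(W^*_{i-r+1}-\max_{j\le i-r}W^*_j)^+$ is the amount by which $W^*$ beats its record at the step $k_r-1$. By the strong Markov property, the pairs $(k_r,y_r(i))$ with $y_r(i)>0$, listed by decreasing $r$, form an initial segment of an i.i.d.\ sequence $(K_\ell,Y_\ell)_{\ell\ge1}$. For $1\le y\le k-1$ we have $\P(K_1=k,Y_1=y)=\nu(k)\,G(k-1-y)$, where
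\[
G(l)=\sum_{j\ge0}\P\big(W_j=-l,\ \max_{[0,j]}W\le0\big)=\sum_{j\ge0}\P\big(W_j=-l=\min_{[0,j]}W\big)
\]
by time reversal. The last sum is the mean number of visits to $-l$ before $W$ goes lower. It does not depend on $l$, because $W$ is centered and goes down by unit steps. Consequently
\[
\beta:=\frac{\E[\min(Y_1,K_1-Y_1)]}{\E[Y_1]}=\frac{\sum_k\nu(k)\lfloor k^2/4\rfloor}{\sum_k\nu(k)\,k(k-1)/2}=\frac{\sigma^2+\nu(2\mathbb Z_+)}{2\sigma^2}.
\]
The variables $\xi_\ell=\min(Y_\ell,K_\ell-Y_\ell)-\beta Y_\ell$ are centered and have a finite exponential moment. Given $\varepsilon>0$, choose $\theta>0$ with $\E[e^{\theta(\pm\xi_1-\varepsilon)}]<1$. Markov's inequality, summed over $\ell$, gives
\[
\P\big(\exists\,\ell:\ |\xi_1+\dots+\xi_\ell|>\varepsilon\ell+n^{1/4}\big)=O(e^{-\theta n^{1/4}}).
\]
Take a union bound over $i\le n$ and condition on $E_n$. By \eqref{eq:dist}, $D_i-\beta W_i$ is such a partial sum, and it has at most $W_i$ terms since each $Y_\ell\ge1$. So, with probability tending to $1$,
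\begin{equation}\label{eq:root}
|D_i-\beta W_i|\le\varepsilon W_i+n^{1/4}\qquad\text{for all }i\le n .
\end{equation}

\emph{All distances.} Let $i\le j$, and let $g\in[i,j]$ be a time at which $W$ attains its minimum over $[i,j]$. We compare $d(v_i,v_j)$ with $D_i+D_j-2D_g$ term by term. For $r>i$ we have $y_r(i)=y_r(g)=0$, and the terms agree. For $r\le i$ we have $y_r(j)=y_r(g)\le y_r(i)$, and the terms agree unless $0<y_r(g)<y_r(i)$. This means that $W_{r-1}<W_g<\min_{[r,i]}W$, which happens for at most one $r$. For that $r$ the terms differ by at most $k_r$. Hence
\[
|d(v_i,v_j)-(D_i+D_j-2D_g)|\le\max_rk_r .
\]
Combining this with \eqref{eq:root} and the tightness of $\max_iW_i/\sqrt n$, we get
\[
n^{-1/2}\max_{i\le j}\Big|d(v_i,v_j)-\beta\big(W_i+W_j-2\min_{[i,j]}W\big)\Big|\longrightarrow0\qquad\text{in probability.}
\]
Since $W_{\lfloor nt\rfloor}/\sqrt n$ converges in law to $\sigma\mathbf e$ for the uniform norm, the correspondence $t\leftrightarrow v_{\lfloor nt\rfloor}$ gives $(iii)$ with
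\begin{equation}\label{eq:Csub}
C_a=\beta\sigma=\frac{\sigma^2+\nu(2\mathbb Z_+)}{2\sigma}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
The first estimate is read off \eqref{eq:Csup}. As $a\uparrow\frac12$ we have $u\sim\frac43(\frac12-a)$. Then \eqref{eq:sigma} gives $\sigma^2\sim\frac{3\sqrt3}{16}(\frac12-a)^{-1}$, and \eqref{eq:Csub} gives $C_a\sim\sigma/2$.
\end{proof}

\section{The perimeter at criticality}\label{sec:perimeter}

In this section $a=1/2$, and the letters have the generating function $F$ of \eqref{eq:F}. Set
\[
\tau_n=\P(E_n)=\frac{\P(W_{n+1}=-1)}{n+1},\qquad g_n=\sum_{j=0}^{n-1}\P(W_j=0).
\]

\begin{proposition}\label{prop:exact}
We have $\P(\mathcal N)=\sqrt3/8$, and for all $n,m\ge0$,
\[
\P\big(\mathcal N,\ \#\partial\Hw_{1/2}=n,\ \#\partial\Hb_{1/2}=m\big)=\frac1{24}\binom{n+m}{n}2^{-n-m}\,(\tau_ng_m+g_n\tau_m).
\]
\end{proposition}

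\begin{proof}
Let $t$ be a finite rooted triangulation with one hole, bounded by a simple cycle of length $k$. As in \cite{AS03}, local convergence and \eqref{eq:asym} give
\begin{equation}\label{eq:hole}
\P(T_\infty\text{ is obtained by filling the hole of }t)=\lim_{N\to\infty}\frac{w_{N-|t|,k}}{w_{N-1,1}}=\frac{c_k}{\rho\,c_1}\,\rho^{|t|}.
\end{equation}
If the root edge is a loop, exactly one of its sides is finite, because $T_\infty$ has one end. By \eqref{eq:hole} with $k=1$, the root edge is thus a loop with probability $2Z_1=1-\sqrt3/2$. Hence $\P(\mathcal N)=\frac14\cdot\frac{\sqrt3}2$.

We now use the decomposition of Borot, Bouttier \& Guitter \cite{BBG12}, as is done in \cite{CK15}. A triangle carrying both colors has two bicolored sides and one monochromatic side. Start from the root edge and cross bicolored edges successively. This runs through the edges leaving the white hull, in their order around it, and likewise for the black hull. If one perimeter is finite, we thus go around a finite ring of triangles. Its $n$ white sides form the contour of the white hull, and its $m$ black sides form the contour of the black hull. Conversely, each of the $\binom{n+m}n$ orderings of white and black sides defines a ring, on which any two hulls of perimeters $n$ and $m$ can be glued.

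By one-endedness, exactly one cycle of the two boundaries is filled with an infinite triangulation. Apply \eqref{eq:hole} with this cycle as the hole, and sum over everything else. Each boundary vertex has its prescribed color with probability $1/2$. The desired probability is then $\binom{n+m}n(U_nV_m+V_nU_m)$, where $U$ and $V$ are the total weights of finite and infinite hulls. Since $\frac\rho2\varphi_{1/2}=\nu/24$, formula \eqref{eq:weight} gives $U_n=2^{-n}\tau_n/24$.

The weight $V_m$ is the same sum, except that one marked letter $k\ge1$ has weight $c_k/(\rho c_1)$ in place of $Z_k$. By \eqref{eq:asym} and \eqref{eq:F},
\[
\sum_{k\ge1}\frac{c_k}{\rho\,c_1}(z/12)^k=\frac{\sqrt3\,z}{(1-z)^{3/2}}=\frac z{F(z)-z}.
\]
By (W1), shifting the marked letter to the front is a bijection from marked words of $\mathcal W_m$ to sequences of $m+1$ nonnegative integers with sum $m$. Hence
\[
V_m=12^m\,24^{-m}\gamma_m,\qquad\text{where}\quad\gamma_m=[z^m]\,\frac{z\,F(z)^m}{F(z)-z}.
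\]
These coefficients telescope: $\gamma_0=0$, and
\[
\gamma_{m+1}-\gamma_m=[z^{m+1}]\,\frac{z\,F(z)^m\,(F(z)-z)}{F(z)-z}=[z^m]F(z)^m=\P(W_m=0).
\]
So $V_m=2^{-m}g_m$, which proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expo}]
The density of $X_1$ at $0$ is $1/|\Gamma(-2/3)|$ \cite[Section XVII.6]{Fel71}. By (W2), $\P(W_n=j)\sim b\,n^{-2/3}$ with $b=3^{1/3}/|\Gamma(-2/3)|$. Hence $\tau_n\sim b\,n^{-5/3}$ and $g_n\sim3b\,n^{1/3}$.

Let $M_n$ be a sum of $n+1$ independent geometric variables on $\{0,1,\dots\}$ with mean $1$, so that $\P(M_n=m)=\binom{n+m}n2^{-n-m-1}$. For each $\varepsilon>0$, the probability that $|M_n-n|>\varepsilon n$ is exponentially small in $n$. As $\tau_m\le1$ and $g_m\le m$, it follows that $\E[\tau_{M_n}]\sim\tau_n$ and $\E[g_{M_n}]\sim g_n$. Summing Proposition~\ref{prop:exact} over $m$ gives
\begin{equation}\label{eq:uncond}
\P\big(\mathcal N,\ \#\partial\Hw_{1/2}=n\big)=\frac{\tau_n\,\E[g_{M_n}]+g_n\,\E[\tau_{M_n}]}{12}\sim\frac{\tau_ng_n}6\sim\frac{3^{2/3}}{2\,\Gamma(-2/3)^2}\,n^{-4/3}.
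\end{equation}
It remains to divide by $\P(\mathcal N)=\sqrt3/8$.
\end{proof}

\section{Comments}\label{sec:comments}

We explain the two discrepancies with \cite{CK15}, using the numbering of the arXiv version. Neither affects an exponent.

\paragraph{The looptree constant.}
Theorem 1.2 of \cite{CK15} has $3^{1/3}$ where we find $3^{-1/3}$. That value comes from display (2) there, which attaches the factor $(c|\Gamma(-\alpha)|)^{-1/\alpha}$ to an offspring law equivalent to $c\,k^{-1-\alpha}$. The exponent should be $+1/\alpha$, since a heavier tail gives longer loops. The positive exponent is the one used in the local limit theorem in the appendix of that paper. Here $\alpha=3/2$ and $c\,\Gamma(-3/2)=3^{-1/2}$.

\paragraph{The perimeter constant.}
Theorem 1.1 of \cite{CK15} has the constant $3/(2|\Gamma(-2/3)|^3)$. The last display in the proof of Proposition A.3 (ii) there omits two factors. One is the inverse of the stable density at $0$, which comes from the conditioning. The other is the Jacobian of a change of variables, here $3^{-1/3}$. Restoring them multiplies the constant by $3^{-1/3}|\Gamma(-2/3)|$, and the result is exactly the constant in \eqref{eq:uncond}. Conditioning on $\mathcal N$ then contributes the factor $8/\sqrt3$.

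\appendix
\section{Appendix: proof of Lemma~\ref{lem:jumps}}

The identity goes back to \cite{CK14}; we include a proof. Write $f=\exc$. For fixed $t$, the function $s\mapsto\inf_{[s,t]}f$ is nondecreasing on $[0,t]$. It goes from $0$ to $f(t)$, and its jump at $r$ is $x_r(t)$. Thus
\begin{equation}\label{eq:ineq}
\sum_{s<r\le t}x_r(t)\le f(t)-\inf_{[s,t]}f ,
\end{equation}
and $f(t)=\sum_rx_r(t)$ holds exactly when this function is the sum of its jumps.

The ladder height process of $X$ is a stable subordinator of index $1/2$ \cite[Lemma VIII.1]{Ber96}. It has no drift, so the running supremum of $X$ is the sum of its jumps. By time reversal, almost surely, the same holds for $s\mapsto\inf_{[s,q]}X$ for every rational $q>0$. As $f$ is a rescaled piece of $X$, the identity $f(t')=\sum_rx_r(t')$ holds for a dense set of times $t'$.

Let $t<1$, and let $t'>t$ be such a time. For $r\le t$ we have $x_r(t')\le x_r(t)$. Together with \eqref{eq:ineq}, this gives
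\[
f(t')\le\sum_rx_r(t)+f(t')-\inf_{[t,t']}f .
\]
Letting $t'\downarrow t$ yields $f(t)\le\sum_rx_r(t)$, and \eqref{eq:ineq} gives the reverse inequality. At $t=1$ both sides vanish.

Finally, since $f$ has no negative jumps, $x_r$ is continuous except for a jump of size $\Delta_r$ at $r$. So $R_A$ is c\`adl\`ag with only upward jumps, and hence upper semicontinuous. As $A$ increases to the set of all jump times, $R_A$ decreases pointwise to $0$. For $\varepsilon>0$, the compact sets $\{R_A\ge\varepsilon\}$ therefore decrease to the empty set, and one of them is empty. \qed

\end{document}
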